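\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label=(\roman*)}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\T{\mathbb T}
\def\bA{\mathbf A}\def\bD{\mathbf D}\def\bK{\mathbf K}\def\bP{\mathbf P}
\def\sB{\mathscr B}\def\sC{\mathscr C}\def\sD{\mathscr D}\def\sE{\mathscr E}
\def\sM{\mathscr M}\def\sO{\mathscr O}\def\sV{\mathscr V}\def\sW{\mathscr W}
\def\Lad{\mathscr L^{\mathrm{ad}}}\def\Lp{L_p^{\mathrm{ad}}}
\def\Zad{\mathscr Z^{\mathrm{ad}}}\def\Zram{\mathscr Z^{\mathrm{ram}}}
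\def\gb{\mathfrak b}\def\gc{\mathfrak c}\def\gm{\mathfrak m}\def\gn{\mathfrak n}
\def\gp{\mathfrak p}\def\gq{\mathfrak q}\def\gL{\mathfrak L}
\def\qpbar{\overline{\Q}_p}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\coker}{coker}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[The divisor of the $p$-adic adjoint $L$-function]{The divisor of the $p$-adic adjoint $L$-function on the Hilbert modular eigenvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\neq\Q$ be totally real. Balasubramanyam, Bergdall and Longo constructed an adjoint $L$-ideal on the middle-degree Hilbert eigenvariety over $F$. They showed that, at very decent classical points, it is principal and detects ramification of the weight map. We determine its zeros, and where it is principal, at all points away from the old components, with no classicality or decency hypothesis. At a smooth point it is generated by the Jacobian of the weight map times the equations of the theta divisors (and of an Eisenstein divisor, if $F$ is quadratic). This extends Bella\"iche's results on non-algebraic weights and on orders of vanishing to totally real fields. We also show that neither principality nor the ramification criterion holds on the whole eigenvariety.
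\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a totally real field $F$ of degree $d\geq 2$. Let $\sE\to\sW$ be the middle-degree eigenvariety of Bergdall and Hansen \cite{BH}, with its weight map. Balasubramanyam, Bergdall and Longo \cite{BBL} defined an ideal sheaf $\Lad$ on $\sE$ which interpolates adjoint $L$-values at $s=1$. We show that, apart from Eisenstein points over quadratic fields, its zeros have exactly two sources:
\begin{enumerate}
\item the ramification of the weight map, and
\item the families of eigenforms in the image of a theta operator.
\end{enumerate}
We also compute the multiplicity that each source contributes.

\subsection{Context}

On the eigencurve, the adjoint $L$-ideal is due to Kim and Bella\"iche \cite{Kim,Bel}. Its zero locus $\Zad$ contains the ramification locus $\Zram$ for formal reasons. At good cuspidal points, Bella\"iche proved that the two loci agree if the weight is not algebraic. He also proved that at a critical classical point with ramification index $e$ the order of vanishing is $2e-2$ \cite[Theorems 9.4.7 and 9.4.8]{Bel}. This is twice the order of the different, so ramification alone does not explain it.

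Over $F$, the main theorem of \cite{BBL} is as follows. At a \emph{very decent classical} point $x$ which is new at the tame level, $\Lad$ is principal, and $x\in\Zad$ if and only if $x$ is critical, if and only if $x\in\Zram$ \cite[Theorem 7.4.3]{BBL}. Four problems are left open in \cite[\S1.2 and \S7.5]{BBL}: to describe the difference between $\Zad$ and $\Zram$, to treat non-algebraic weights, to find orders of vanishing, and to show that a companion point forces ramification. The results of Wu and of Lee--Wu for other groups \cite{Wu,LW} concern points where the underlying pairing is known, or assumed, to be non-degenerate. Our task is to find where it degenerates, and by how much.

\subsection{Main results}

Fix a tame level $K_0(\gn_0)$ and a sign $\varepsilon\in\{\pm1\}^d$. Let $\sM^{\pm}$ be the $\pm\varepsilon$-parts of the sheaf of middle-degree cohomology on $\sE$. Then $\Lad$ is the $L$-ideal of the analytic Poincar\'e pairing $\sM^+\times\sM^-\to\sO_{\sW}$. Call $x\in\sE$ \emph{primitive} if $\sM^+$ has generic rank one on each irreducible component through $x$. This condition excludes oldforms. It holds at every classical point of $\sE$ of tame level $K_0(\gn_0)$, and everywhere if $\gn_0=1$ (see \S\ref{ss:local}).

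Each embedding $\tau:F\to\qpbar$ gives a function $n_\tau$ on $\sW$, equal to $k_\tau-2$ at classical weights. A \emph{wall} is a hypersurface $n_\tau=m$ with $m\in\Z_{\geq0}$. The theta operator $\Theta_\tau$ carries families over $n_\tau=-m-2$ to families over this wall. Its image is supported on a subspace $\sC_{\tau,m}\subseteq\sE$, which is empty or of pure codimension one. Let $\gc_{\tau,m}$ be its ideal, and let $\sC$ be the union of the $\sC_{\tau,m}$, which is locally finite. Let $\sB$, with ideal $\gb$, be the codimension one part of the support of the boundary cohomology. Section \ref{s:disc} has the precise definitions. Finally, let $\omega$ be the inverse different of $\sE$ over $\sW$.

\begin{theorem}\label{thm:main}
Let $x\in\sE(\qpbar)$ be any primitive point.
\begin{enumerate}
\item We have $x\in\Zad$ if and only if $x\in\Zram\cup\sC\cup\sB$.
\item The ideal $\Lad$ is principal at $x$ if and only if both eigenspaces $H^d_c(\sD_{\lambda_x})^{\pm\varepsilon}[\gm_x]$ are one-dimensional. In that case, at $x$,
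\[
\Lad\cdot\omega=\gb\cap\bigcap_{\tau,m}\gc_{\tau,m}.
\]
\item If $\sE$ is smooth at $x$, then $\Lad$ is generated at $x$ by
\[
\Lp=J\cdot u_\partial\cdot\prod_\tau u_\tau .
\]
Here $J$ is the Jacobian of the weight map, and $u_\partial$ and $u_\tau$ are local equations for $\sB$ and $\bigcup_m\sC_{\tau,m}$.
\end{enumerate}
The subspace $\sB$ is empty if $d\geq3$. If $d=2$, it contains no point with irreducible Galois representation.
\end{theorem}

No assumption is made on $p$, on the weight or slope of $x$, on its residual representation, on Selmer groups, or on Leopoldt's conjecture. The next statement, which settles the case of non-algebraic weights, does not require primitivity either.

\begin{corollary}\label{cor:main}
Let $x\in\sE(\qpbar)$, and suppose that no $n_\tau(x)$ is a non-negative integer. If $d=2$, suppose that the Galois representation at $x$ is irreducible. Then, near $x$, the pairing is perfect and $\Zad=\Zram$.
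\end{corollary}

At the points considered in \cite{BBL} we also obtain a normal form for the weight map.

\begin{theorem}\label{thm:classical}
Let $x$ be a very decent critical point of tame level $K_0(\gn_0)$. Put $m_\tau=n_\tau(x)$, and let $S_x$ be the set of $\tau$ for which $x$ has a $\{\tau\}$-companion. There are functions $X_\tau$ which, together with local coordinates for the central character, form a system of coordinates at $x$, and
\[
n_\tau-m_\tau=u_\tau X_\tau,\qquad
\Lp=\det\Bigl(\frac{\partial(u_\tau X_\tau)}{\partial X_\sigma}\Bigr)_{\tau,\sigma}\cdot\prod_\tau u_\tau .
\]
Moreover:
\begin{enumerate}
\item We have $u_\tau(x)=0$ if and only if $\tau\in S_x$. The differential of the weight map has corank $|S_x|$, and $x$ has an $S$-companion if and only if $S\subseteq S_x$.
\item We have $\ord_x\Lp\geq2\sum_\tau\ord_xu_\tau\geq2|S_x|$.
\item If $S_x=\{\tau\}$, then $\ord_x\Lp=2\ord_xu_\tau$. On the curve through $x$ along which only $n_\tau$ varies, $\Lp$ vanishes to order $2e-2$, where $e$ is the local degree of the weight map.
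\end{enumerate}
\end{theorem}

So half of Bella\"iche's $2e-2$ comes from the different and half from the theta divisor. Part (i) has antecedents in work of Bergdall \cite{Ber} for $F=\Q$, and of Hsu \cite{Hsu} for the coherent eigenvariety with $p$ totally split. For definite unitary groups, equations of the same shape and the list of companion points come from the local model of Breuil, Hellmann and Schraen \cite{BHS}.

One might hope that the two conclusions of \cite[Theorem 7.4.3]{BBL} on $\Lad$ hold on all of $\sE$. Neither does.

\begin{theorem}\label{thm:examples}
Let $F=\Q(\sqrt5)$.
\begin{enumerate}
\item For $p=3$, let $x$ be the classical point attached to the elliptic curve $y^2=z^3-z$ over $F$, with $\gn_0$ its conductor. Then $x\in\sE$, the space $\sE$ is singular at $x$, and $\Lad$ is not principal at $x$.
\item For $p=11$ and $\gn_0=1$, infinitely many points of classical weight lie in $\Zad$ but not in $\Zram$.
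\end{enumerate}
\end{theorem}

\subsection{The pairing as a Shapovalov form}

The pairing of \cite{BBL} comes from a map $\alpha$ from distributions to functions. In Taylor coordinates $\alpha$ is diagonal, with entries essentially $\prod_\tau\binom{n_\tau}{r_\tau}$. This is the Shapovalov form on a Verma module for $\mathfrak{sl}_2^d$. It degenerates to first order along the walls, and the form induced on its radical is the form for the reflected weight; see Jantzen \cite{Jan}. We transfer this classical picture to cohomology.

There are three obstacles. For $d>1$ the functor $H^d_c$ is not left exact. The binomial coefficients are extremely small when $n_\tau$ is a $p$-adic Liouville number. The boundary also contributes to the radical. All three become manageable because the cokernel of $\alpha$ over $\sE$ has projective dimension at most one, so that we need only study general points of divisors in $\sW$. At such a point at most one $n_\tau$ lies in $\Z_p$. Sections \ref{s:coeff}--\ref{s:disc} carry this out. Section \ref{s:ideal} passes from the pairing to its $L$-ideal, and Section \ref{s:classical} treats classical weights.

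\subsection{Notations}

We follow \cite{BBL}, and cite the numbering of its arXiv version. The finite extension $L/\Q_p$ contains all conjugates of $F$, and is enlarged so that the points under discussion are rational. We normalize $\val(p)=1$. Put $\Sigma=\Hom(F,L)$ and $\sO_p=\sO_F\otimes\Z_p$, and let $\varpi=(\varpi_v)_{v\mid p}$ be a tuple of uniformizers. For $r\in\Z_{\geq0}^\Sigma$ and $z\in\sO_p$, write $z^r=\prod\tau(z)^{r_\tau}$, $|r|=\sum r_\tau$ and $\binom nr=\prod\binom{n_\tau}{r_\tau}$.

For a weight $\lambda=(\lambda_1,\lambda_2)$ put $\kappa=\lambda_1\lambda_2^{-1}$. The $n_\tau$ are defined by $\kappa(z)=\prod\tau(z)^{n_\tau}$ for $z$ near $1$. Together with $1+\delta$ coordinates for $\lambda_1\lambda_2$ they form local coordinates on $\sW$, where $\delta$ is the Leopoldt defect. We ignore the components on which $\lambda_1\lambda_2$ is non-trivial on $\sO_F^\times$, since they carry no cohomology.

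Let $\Delta$ be the monoid of $\smat abcd\in M_2(\sO_p)\cap\mathrm{GL}_2(F\otimes\Q_p)$ with $c\in\varpi\sO_p$ and $d\in\sO_p^\times$. It contains the Iwahori subgroup $I$ and $t=\smat p001$. Let $Y$ be the Hilbert modular variety of level $K_0(\gn_0\prod_{v\mid p}v)$. We write $H^*(V)$, $H^*_c(V)$ and $H^*_\partial(V)$ for the cohomology of $Y$, its compactly supported cohomology, and the cohomology of its Borel--Serre boundary. The Hecke algebra $\T$ is generated by the $T_v$, $S_v$ away from the level and the $U_v$ for $v\mid p$. The operator $U_p$ is attached to $t$. A subscript $\psi$ denotes the generalized eigenspace for a finite slope eigensystem $\psi$.

\numberwithin{theorem}{subsection}

\section{The analytic pairing on coefficient modules}\label{s:coeff}

This section contains three lemmas on the map $\alpha$. None of them involves cohomology.

\subsection{Functions and distributions}

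Fix $s\geq1$. Let $\bA$ be the Banach space of functions $\sO_p\to L$ which, on each coset $a+p^s\sO_p$, have the form $\sum c_r((z-a)/p^s)^r$ with $c_r\to0$. The norm is the maximum of the $|c_r|$. Let $\bD$ be its dual. For an affinoid algebra $R$ and $\lambda\in\sW(R)$, put $\bA_\lambda=\bA\widehat\otimes R$ and $\bD_\lambda=\bD\widehat\otimes R$. For $g=\smat abcd\in\Delta$ set
\[
f|_g(z)=\lambda_2\bigl(\varpi^{-v(\det g)}\det g\bigr)\,\kappa(cz+d)\,f\Bigl(\frac{az+b}{cz+d}\Bigr),
\qquad g^\dagger=\begin{pmatrix}a&c/\varpi\\ \varpi b&d\end{pmatrix}.
\]
We make both spaces into left $\Delta$-modules, by $(g\mu)(f)=\mu(f|_g)$ and $gf=f|_{g^\dagger}$.

We always take $s$ large in terms of $\lambda$. Then $\Delta$ preserves the unit balls $\bA^\circ_\lambda$ and $\bD^\circ_\lambda$. The Lie algebra of $I$ acts by bounded operators, and a small open subgroup of $I$ acts by their exponentials. The element $t$ improves the radius of analyticity. So it acts compactly, and $\bD_\lambda$ has the same finite slope cohomology as the module $\sD_\lambda$ of locally analytic distributions.

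Define $\alpha:\bD_\lambda\to\bA_\lambda$ by
\[
\alpha(\mu)(z')=\kappa(-1)\,\mu\bigl(z\mapsto\kappa(1+\varpi zz')\bigr).
\]
This is the map of \cite[Proposition 5.3.1]{BBL}, with the Atkin--Lehner conjugation absorbed into $g^\dagger$. It is $\Delta$-equivariant and preserves unit balls.

Let $\delta_r(f)$ be the coefficient of $z^r$ in the Taylor series of $f$ at $0$. Thus $z^r\in\bA^\circ$ and $p^{s|r|}\delta_r\in\bD^\circ$. Put $\gamma_r=\kappa(-1)\binom nr\varpi^r$. The binomial theorem gives
\begin{equation}\label{eq:diag}
\alpha(\delta_r)=\gamma_rz^r,\qquad \delta_r(\alpha\mu)=\gamma_r\,\mu(z^r).
\end{equation}
There is a unit $c$ such that, for $k>s$, we have norm convergent expansions
\begin{equation}\label{eq:t}
t^kf=c^k\sum_rp^{k|r|}\delta_r(f)z^r,\qquad t^k\mu=c^k\sum_rp^{k|r|}\mu(z^r)\delta_r .
\end{equation}

\subsection{Theta operators}

Suppose that $n_\tau(\lambda)=m\in\Z_{\geq0}$, and put $\lambda^\tau=(\lambda_1\tau^{-m-1},\lambda_2\tau^{m+1})$. Let $\partial_\tau$ be differentiation with respect to $\tau(z)$. Bol's identity says that
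\[
\partial_\tau^{m+1}(f|_g)=\tau(\varpi^{v(\det g)})^{m+1}\,(\partial_\tau^{m+1}f)|_g,
\]
where the action on the right has weight $\lambda^\tau$. Write $\bA_\tau$ and $\bD_\tau$ for $\bA_{\lambda^\tau}$ and $\bD_{\lambda^\tau}$ with the action of $g$ multiplied by this scalar. Then $\partial_\tau^{m+1}:\bA_\lambda\to\bA_\tau$ and its transpose $\Theta_\tau:\bD_\tau\to\bD_\lambda$ are equivariant. Differentiating $\kappa(1+\varpi zz')$ shows that $\alpha\Theta_\tau=0$ and $\partial_\tau^{m+1}\alpha=0$.

Now let $\lambda\in\sW(L)$ and $\Sigma_\lambda=\{\tau:n_\tau\in\Z_{\geq0}\}$. By iteration we get $\lambda^S$, $\bA_S$ and $\bD_S$ for $S\subseteq\Sigma_\lambda$. We say that $\psi$ has an \emph{$S$-companion} if $H_c^*(\bD_S)_\psi\neq0$. The operators for different $\tau$ commute. Splicing their two Koszul complexes gives a complex of $\Delta$-modules
\[
\bK_\lambda:\quad\cdots\to\bigoplus_{|S|=2}\bD_S\to\bigoplus_{|S|=1}\bD_S\to\bD_\lambda\xrightarrow{\ \alpha\ }\bA_\lambda\to\bigoplus_{|S|=1}\bA_S\to\bigoplus_{|S|=2}\bA_S\to\cdots .
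\]

\begin{lemma}\label{lem:splice}
Suppose that each $n_\tau$ lies in $\Z$ or outside $\Z_p$. Then a power of $t$ kills the homology of $\bK_\lambda$.
\end{lemma}

\begin{proof}
Let $r_S$ be the multi-index with entry $n_\tau+1$ at $\tau\in S$ and $0$ elsewhere. Given $r$, the elements $\delta_{r-r_S}\in\bD_S$ and $z^{r-r_S}\in\bA_S$, for $r_S\leq r$, span a subcomplex $\bK(r)$. By \eqref{eq:diag}, taking moments and Taylor coefficients defines a projection of complexes $\pi_r:\bK_\lambda\to\bK(r)$.

If $r_\tau\leq n_\tau$ for all $\tau\in\Sigma_\lambda$, then $\bK(r)$ is $L\xrightarrow{\gamma_r}L$, and $\gamma_r\neq0$. Otherwise $\gamma_r=0$, and $\bK(r)$ is the sum of two Koszul complexes on the non-zero integers $r_\tau!/(r_\tau-n_\tau-1)!$, where $\tau\in\Sigma_\lambda$ and $r_\tau>n_\tau$. All of these non-zero scalars have valuation at most $O(1+|r|)$. Indeed, this is clear for integral $n_\tau$, and if $n_\tau\notin\Z_p$ then $\val(n_\tau-j)$ is bounded above for $j\in\Z$.

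Hence $\bK(r)$ has a contracting homotopy $h_r$ of norm at most $p^{O(1+|r|)}$. By \eqref{eq:t} we have $t^k=\sum_rt^k\pi_r$, and $t^k\pi_r$ has norm $O_k(p^{-(k-s)|r|})$. For large $k$, the series $\sum_rh_rt^k\pi_r$ therefore converges to a null-homotopy of $t^k$.
\end{proof}

We next move off a wall to first order. Let $n_\tau(\lambda)=m\in\Z_{\geq0}$. Let $\tilde\lambda\in\sW(L[y]/y^2)$ be the deformation with $n_\tau=m+y$ and all other coordinates constant. Put $\bP=\bD_{\tilde\lambda}\times_{\bD_\lambda}\bD_\tau$, an extension of $\bD_\tau$ by $\bD_\lambda$. Since $\alpha\Theta_\tau=0$, applying $\alpha$ to the first component lands in $y\bA_{\tilde\lambda}\simeq\bA_\lambda$. Call the resulting equivariant map $\alpha':\bP\to\bA_\lambda$.

\begin{lemma}\label{lem:jantzen}
For $(\tilde\mu,\mu)\in\bP$ we have $\partial_\tau^{m+1}\alpha'(\tilde\mu,\mu)=c_m\,\alpha(\mu)$ in $\bA_\tau$, where $c_m=m!\,(m+1)!\,\tau(\varpi)^{m+1}$.
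\end{lemma}

\begin{proof}
Modulo $y^2$ we have $\binom{m+y}{m+1+j}=y\,(-1)^jm!\,j!/(m+1+j)!$. Hence, in one pair of variables,
\[
\partial_z^{m+1}\partial_{z'}^{m+1}(1+azz')^{m+y}=y\,m!\,(m+1)!\,a^{m+1}(1+azz')^{-m-2}.
\]
Differentiating $\tilde\kappa(1+\varpi zz')$ in the $\tau$-directions multiplies it by a rational function which depends on $\tilde\kappa$ only through $n_\tau$. So the same derivative of $\tilde\kappa(1+\varpi zz')$ equals $yc_m(\kappa\tau^{-2m-2})(1+\varpi zz')$ on all of $\sO_p^2$. Now write $\tilde\mu=\mu\circ\partial_\tau^{m+1}+y\mu'$, and use $\partial_\tau^{m+1}\alpha(\mu')=0$ in weight $\lambda$.
\end{proof}

\subsection{Small denominators}

The proof of Lemma \ref{lem:splice} fails for Liouville weights. The following substitute covers them.

\begin{lemma}\label{lem:liouville}
Let $\lambda\in\sW(L)$. Suppose that no $n_\tau$ lies in $\Z_{\geq0}$ and at most one lies in $\Z_p$. There is a $k$ with the following property. For arbitrarily large $N$, the kernel and cokernel of
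\[
\alpha:\bD^\circ_\lambda/p^N\longrightarrow\bA^\circ_\lambda/p^N
\]
are killed by $p^bt^k$, where $b$ is the number of base $p$ digits of $N$.
\end{lemma}

\begin{proof}
If no $n_\tau$ lies in $\Z_p$, let $N$ be arbitrary. If $n_\tau\in\Z_p$, let $N$ be the least non-negative residue of $n_\tau$ modulo $p^e$. This tends to infinity with $e$, because $n_\tau\notin\Z_{\geq0}$. For $0\leq j<N$ we have $\val(n_\tau-j)=\val(N-j)$. Kummer's theorem then gives $\val\binom{n_\tau}{i}=\val\binom Ni\leq b$ for $i\leq N$. In both cases there is an integer $c_0\geq0$, independent of $N$, such that
\[
\val(\gamma_r)\leq c_0|r|+b\qquad(|r|<N).
\]
Take $k=2s+c_0+1$.

Let $f\in\bA^\circ_\lambda$. In the expansion \eqref{eq:t} of $p^bt^kf$, the terms with $|r|\geq N$ lie in $p^N\bA_\lambda^\circ$. Each remaining term is the image under $\alpha$ of $c^kp^{b+k|r|}\gamma_r^{-1}\delta_r(f)\delta_r$. The coefficient of $\delta_r$ here has valuation at least $s|r|$, so this element lies in $\bD_\lambda^\circ$.

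Let $\mu\in\bD^\circ_\lambda$ with $\alpha\mu\in p^N\bA_\lambda^\circ$. By \eqref{eq:diag}, $\val(\gamma_r\mu(z^r))\geq N-s|r|$. So $\val(p^{b+k|r|}\mu(z^r))\geq N+s|r|$ for $|r|<N$. The same bound is trivial for $|r|\geq N$. Thus $p^bt^k\mu\in p^N\bD_\lambda^\circ$.
\end{proof}

\section{The radical of the pairing at a general weight}\label{s:coh}

We now pass to cohomology. After some recollections and a study of the boundary, we compute the radical at general weights, first off the walls and then on them.

\subsection{Recollection on finite slope cohomology}

We use three standard facts. The first two come from the finite complexes attached to a triangulation of the Borel--Serre compactification and the compactness of $t$; see \cite[\S4]{Urb} and \cite[\S\S2--3]{Han}. Whenever integral coefficients appear, we first shrink the tame level to a neat normal subgroup. This only enlarges the rational cohomology.

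\begin{enumerate}[label=(F\arabic*)]
\item Given $\nu$, every weight has an affinoid neighborhood $\Omega$ over which the six cohomologies of $\bD_\Omega$ and $\bA_\Omega$ have slope $\leq\nu$ decompositions. The slope $\leq\nu$ parts are computed, compatibly with base change, by perfect complexes of $\sO(\Omega)$-modules on which $\T$ acts up to homotopy. At a single weight, the cohomology of the unit ball projects onto a lattice in the slope $\leq\nu$ part.
\item Poincar\'e duality, twisted as in \cite[\S5.4]{BBL}, makes the complex for $H^*(\bA)$ dual to that for $H_c^{2d-*}(\bD)$, and the complex for $H_c^*(\bA)$ dual to that for $H^{2d-*}(\bD)$. The algebra $\T$ is self-adjoint, and opposite signs are paired \cite[Appendix A]{BBL}. The analytic Poincar\'e pairing corresponds to the map $H^d_c(\bD)\to H^d(\bD)\xrightarrow{\alpha}H^d(\bA)$.
\item If $p^bt^k$ kills a $\Delta$-module, then $p^bU_p^k$ kills its cohomology. This holds because the cosets defining $U_p^k$ have representatives in $It^k$.
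\end{enumerate}

In the situation of Lemma \ref{lem:splice}, (F3) shows that $U_p$ is nilpotent on the hypercohomology of $\bK_\lambda$. So for every finite slope $\psi$ there is a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{i,j}=H_c^j(\bK_\lambda^i)_\psi\ \Longrightarrow\ 0 .
\end{equation}

\subsection{The boundary}

Let $\sW_\partial$ be the union, over $\eta\in\{\pm1\}^\Sigma$, of the subspaces of $\sW$ defined by
\[
\sum_{\sigma\in\Sigma}\eta_\sigma(n_\sigma+1)\log\sigma(a)=0\qquad\text{for all }a\in\sO_F^\times .
\]
It has codimension $d-1-\delta\geq1$ and is stable under $\lambda\mapsto\lambda^\tau$. It contains no component of a wall, because $d\geq2$ and every $\log\sigma(a)$ is non-zero when $a$ has infinite order. The following proposition adapts Harder's analysis of the boundary \cite{Har}.

\begin{proposition}\label{prop:boundary}
\leavevmode
\begin{enumerate}
\item If $\lambda\in\sW(L)$ lies outside $\sW_\partial$, then $H_\partial^*(\bD_\lambda)=0$.
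\item If $\delta>0$, then $H^*_\partial(\bD_\Omega)$ has a $\T\otimes\sO(\Omega)$-linear endomorphism of degree one whose kernel equals its image.
\item If $\psi$ is attached to an absolutely irreducible Galois representation $\rho$, then $H^*_\partial(\bD_\lambda)_\psi=0$ for all $\lambda\in\sW(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fundamental group of a boundary component has a finite index subgroup
\[
\Gamma=\Lambda\rtimes E=\bigl\{\smat ab0{a^{-1}}:a\in E,\ b\in\Lambda\bigr\},
\]
where $\Lambda$ is an ideal and $E\subseteq\sO_F^\times$ is torsion-free of finite index. It acts on the coefficient module $V$ through conjugation into $I$. We take $\Gamma$ so close to $1$ at $p$ that it acts by exponentials of operators of small norm. The cohomology of the component is a direct summand of $H^*(\Gamma,V)$.

(i) Let $e_\sigma,h_\sigma$ be the standard elements of the $\sigma$-th factor $\mathfrak{sl}_2$, and let $\mathfrak u$ be the span of the $e_\sigma$. Both $\Lambda$ and $\mathfrak u$ act through a Tate algebra $B$ on small multiples of the $e_\sigma$. For $X\in\Lambda$, the element $\exp(X)-1\in B$ is $X$ times a unit. The two Koszul complexes therefore both compute $\mathrm{Ext}_B^*(L,V)$, and $H^*(\Lambda,V)=H^*(\mathfrak u,V)$ as $E$-modules.

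The $\sigma$-th Casimir element acts on $V$ by $n_\sigma(n_\sigma+2)$. By Casselman--Osborne \cite{CO}, we have $(h_\sigma+1)^2=(n_\sigma+1)^2$ on $H^*(\mathfrak u,V)$. For $a\in E$, the operator $a-1$ is an automorphism times
\[
\sum_\sigma\log\sigma(a)\,h_\sigma=\sum_\sigma\log\sigma(a)\,(h_\sigma+1).
\]
As $\lambda\notin\sW_\partial$, some $a-1$ is invertible on each of the finitely many generalized eigenspaces of the $h_\sigma$. Hence $H^*(E,H^*(\Lambda,V))=0$.

(ii) Choose $\phi:F^\times\to\Z$ whose $\Z_p$-linear extension is non-zero on the Leopoldt kernel. The homomorphism $\smat{a_1}b0{a_2}\mapsto\phi(a_1/a_2)$ of the rational Borel subgroup defines a class in $H^1_\partial(L)$ at every level. These classes are compatible with all Hecke correspondences. So cup product with $\phi$ commutes with $\T$, and it suffices to show that it is exact on each $H^*(\Gamma,V)$.

The pro-$p$ completion of $\Gamma$ is $\widehat\Gamma=(\Lambda\otimes\Z_p)\rtimes(E\otimes\Z_p)$. Its continuous cohomology with values in $V$ is $H^*(\Gamma,V)$. Indeed, for $V^\circ/p^j$ this follows from the case of $\Z\subseteq\Z_p$ by Hochschild--Serre, and one passes to the limit. The kernel of $E\otimes\Z_p\to\sO_p^\times$ is a direct summand of rank $\delta$, which acts trivially on $\Lambda\otimes\Z_p$ and on $V$. Thus $\widehat\Gamma=\widehat\Gamma_1\times\Z_p$, where the second factor acts trivially on $V$ and $\phi$ is non-zero on it. By the K\"unneth formula, contraction with its generator is a homotopy between $0$ and a non-zero scalar, for the differential $\phi\cup-$.

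(iii) Fix $j$. Choose an ideal $\mathfrak f$, divisible by $p^j$ and by the level, so that $\bD_\lambda^\circ/p^j$ is constant at principal level $\mathfrak f$. Let $v=(a)$ be a prime with $a$ totally positive and $a\equiv1\bmod\mathfrak f$. At level $\mathfrak f$, each boundary component is a torus bundle over a torus and is preserved by $T_v$. There, $T_v$ is the sum of the pullback and the pushforward along multiplication by $a$ on the fibers. Both act as the identity on the cohomology of the fibers modulo $p^j$.

By the Leray and Hochschild--Serre spectral sequences, $(T_v-2)^e$ kills $H^*_\partial(\bD^\circ_\lambda/p^j)$ for some $e$ depending only on $d$. If $H^*_\partial(\bD_\lambda)_\psi\neq0$, the lattice in (F1) shows that $p^j$ divides $(\psi(T_v)-2)^e$. By Chebotarev, $\tr\rho=2$ on the commutator subgroup. This normal subgroup then acts unipotently, hence trivially, which is impossible for an absolutely irreducible $\rho$.
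\end{proof}

\subsection{Away from the walls}

\begin{proposition}\label{prop:off}
Let $\lambda$ be as in Lemma \ref{lem:liouville}. Then $\alpha$ induces isomorphisms $H^*(\bD_\lambda)_{\leq\nu}\simeq H^*(\bA_\lambda)_{\leq\nu}$ and $H_c^*(\bD_\lambda)_{\leq\nu}\simeq H_c^*(\bA_\lambda)_{\leq\nu}$.
\end{proposition}

\begin{proof}
Let $\Phi$ be a class of slope $\leq\nu$, with or without supports, such that $\alpha\Phi=0$. After scaling, $\Phi$ comes from a class $\Phi^\circ$ with values in $\bD^\circ_\lambda$ such that $\alpha\Phi^\circ=0$ integrally. Factor $\alpha\bmod p^N$ through its image. The two long exact sequences, Lemma \ref{lem:liouville} and (F3) show that $p^{2b}U_p^{2k}\Phi^\circ$ is divisible by $p^N$. So $U_p^{2k}\Phi$ lies in $p^{N-2b}$ times the fixed lattice of (F1). Since $N-2b$ is unbounded, $\Phi=0$.

Thus both maps are injective. On slope $\leq\nu$ parts, (F2) now gives
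\[
\dim H_c^i(\bD_\lambda)\leq\dim H_c^i(\bA_\lambda)=\dim H^{2d-i}(\bD_\lambda)\leq\dim H^{2d-i}(\bA_\lambda)=\dim H_c^i(\bD_\lambda),
\]
so both are bijective.
\end{proof}

\subsection{On a wall}

Let $\tilde\alpha$ be a map of finite free $L[y]/y^2$-modules, with reduction $\alpha$. Its \emph{Bockstein} $\ker\alpha\to\coker\alpha$ is defined by lifting, applying $\tilde\alpha$, and dividing by $y$.

\begin{proposition}\label{prop:wall}
Let $x\in\sE$ have eigensystem $\psi$ and weight $\lambda\notin\sW_\partial$. Suppose that $n_\tau=m\in\Z_{\geq0}$ and that $n_\sigma\notin\Z_p$ for $\sigma\neq\tau$. Then
\[
0\to H^d_c(\bD_\tau)_\psi\xrightarrow{\Theta_\tau}H^d_c(\bD_\lambda)_\psi\xrightarrow{\ \alpha\ }H^d(\bA_\lambda)_\psi\xrightarrow{\partial_\tau^{m+1}}H^d(\bA_\tau)_\psi\to0
\]
is exact, and the Bockstein of $\alpha$ along $\tilde\lambda$ is an isomorphism.
\end{proposition}

\begin{proof}
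By Proposition \ref{prop:boundary}(i) and (F2), we need not distinguish $H_c^*$ from $H^*$. The spectral sequence \eqref{eq:ss} has four columns. The middle two are concentrated in row $d$, since $x\in\sE$ and by (F2). The outer two are isomorphic, by Proposition \ref{prop:off} applied to $\lambda^\tau$.

If their top non-zero row were above $d$, its entry in the last column would receive no non-zero differential. If their bottom non-zero row were below $d$, its entry in the first column would emit none. Either entry would survive, which is impossible. So only row $d$ is non-zero, and it is exact.

The $\psi$-parts of $H^d_c(\bD_{\tilde\lambda})$ and $H^d(\bA_{\tilde\lambda})$ are free over $L[y]/y^2$, by (F1). Let $0\neq h\in H^d_c(\bD_\tau)_\psi$. Since $H_c^{d+1}(\bD_\lambda)_\psi=0$, the class $h$ lifts to $H^d_c(\bP)$. Let $\Phi$ and $\xi$ be the $\psi$-components of the images of this lift under the projection to $\bD_{\tilde\lambda}$ and under $\alpha'$. Then $\Phi$ lifts $\Theta_\tau h$ and $\alpha\Phi=y\xi$. So the Bockstein sends $\Theta_\tau h$ to the class of $\xi$. By Lemma \ref{lem:jantzen} and Proposition \ref{prop:off}, $\partial_\tau^{m+1}\xi=c_m\alpha(h)\neq0$. Hence the Bockstein is injective. Its source and target have the same dimension.
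\end{proof}

\section{The discriminant over the eigenvariety}\label{s:disc}

In this section we assemble the pointwise results into a description of the cokernel of the pairing over $\sE$.

\subsection{Local setup}\label{ss:local}

Let $x\in\sE$ have slope at most $\nu$, and let $\Omega$ be a connected neighborhood of $\lambda_x$ as in (F1). The local rings of $\sW$ are henselian. So, after shrinking $\Omega$, the projector onto the $\psi_x$-part lifts to an element of $\T\otimes\sO(\Omega)$ which acts as an idempotent on all six complexes. It cuts out a neighborhood $U\subseteq\sE$ in which $x$ is the only point above $\lambda_x$. A subscript $U$ denotes the corresponding summand. Put
\[
A=\sO(\Omega),\qquad T=\sO(U),\qquad M^\pm=\sM^\pm(U)=H^d_c(\bD_\Omega)_U^{\pm\varepsilon}.
\]
By \cite[\S6.2]{BBL}, the ring $T$ is reduced, finite and torsion-free over $A$. Also $H^*_c(\bD_\Omega)_U$ is concentrated in degree $d$ and projective over $A$. It therefore commutes with base change, and $H^d(\bA_\Omega)^{-\varepsilon}_U=(M^+)^\vee:=\Hom_A(M^+,A)$. The pairing is the $T$-linear map
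\[
\alpha:M^-\longrightarrow(M^+)^\vee .
\]
Let $C$ be its cokernel.

Twist non-critical points are dense in $\sE$ \cite[Proposition 6.3.3]{BBL} and occur in every sign. So $\sM^\pm$ has full support. By the same proposition, extremely non-critical points of tame level $K_0(\gn_0)$ are Zariski dense near any classical point of that level. At each $v\mid p$ they are Steinberg or have Hecke roots of distinct valuations. Their generalized eigenspaces are thus one-dimensional in each sign \cite[Proposition 3.4.1]{BBL}. Together with twisting, this justifies the claims about primitive points in the introduction.

\begin{definition}
Let $P_{\tau,m}\subseteq M^-/(n_\tau-m)M^-$ be the image of the map $\Theta_\tau$ on $H_c^d$, taken over the affinoid $\Omega\cap\{n_\tau=m\}$ and projected to the $U$-part of sign $-\varepsilon$. Put $\gc_{\tau,m}=\Ann_TP_{\tau,m}$. The subspace it defines is the \emph{theta divisor} $\sC_{\tau,m}$.
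\end{definition}

These ideals glue, by flat base change. The module $P_{\tau,m}$ lies in a projective $A/(n_\tau-m)$-module, so its associated primes in $A$ are generic points of the wall. It vanishes for $m+1>\nu$, because $U_p$ has slopes at least $m+1$ on $H_c^*(\bD_\tau)$.

\subsection{The cokernel in codimension one}

\begin{theorem}\label{thm:disc}
The map $\alpha$ is injective and $C$ is a torsion $A$-module. Let $\gp\subseteq A$ be a prime of height one.
\begin{enumerate}
\item If $\gp$ lies on the wall $n_\tau=m$, then $C_\gp\simeq(P_{\tau,m})_\gp$ as $T$-modules.
\item Otherwise $C_\gp\simeq H^d_\partial(\bD_\Omega)^{-\varepsilon}_{U,\gp}$. This vanishes unless $d=2$ and $\gp$ lies on $\sW_\partial$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z\subseteq\Omega$ be closed, reduced and irreducible. Call $\lambda\in Z(\qpbar)$ \emph{general} if $n_\sigma(\lambda)\notin\Z_p$ for every $\sigma$ such that $dn_\sigma$ is generically non-zero on $Z$. General points are Zariski dense. Indeed, where $Z$ is smooth and these differentials do not vanish, these $n_\sigma$ are open maps for the $p$-adic topology, and $\Z_p$ is closed and nowhere dense in $\qpbar$. The $dn_\sigma$ are independent on $\sW$. So at a general point of a divisor, at most one $n_\sigma$ lies in $\Z_p$.

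At a general point of $\Omega$ outside $\sW_\partial$, the map $\alpha$ is bijective by Propositions \ref{prop:boundary}(i) and \ref{prop:off}. This proves the first sentence. Now let $Z=V(\gp)$.

(i) There is a dense open subset of $Z$, disjoint from $\sW_\partial$, on which $H^d_c(\bD_\tau)_{\leq\nu}$ is locally free and commutes with base change, and on which $\Theta_\tau$ and $\alpha$ have constant rank. Apply Proposition \ref{prop:wall} at the points of $U$ above a general point of this subset. It follows that, at the generic point of $Z$, the kernel of $\alpha\bmod\gp$ is $(P_{\tau,m})_\gp$ and the Bockstein is bijective.

The second statement says that every elementary divisor of $\alpha$ over the discrete valuation ring $A_\gp$ has valuation at most one. So $\gp C_\gp=0$. The snake lemma for multiplication by $n_\tau-m$ then identifies $C_\gp$ with the kernel of $\alpha\bmod\gp$.

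(ii) Proposition \ref{prop:off} applies at a general point of $Z$. A perfect complex which is acyclic at one point of $Z$ is acyclic at $\gp$. Hence $H^*(\bD_\Omega)_{U,\gp}\simeq H^*(\bA_\Omega)_{U,\gp}$, and this is concentrated in degree $d$. The group $H^d_c(\bD_\Omega)_{U,\gp}$ injects into it in every sign. By the long exact sequence, $H^*_\partial(\bD_\Omega)_{U,\gp}$ is concentrated in degree $d$, and its $-\varepsilon$-part is $C_\gp$.

Suppose that $C_\gp\neq0$. Proposition \ref{prop:boundary}(i) gives $Z\subseteq\sW_\partial$, so $d-1-\delta=1$. A non-zero module concentrated in one degree has no exact differential, so Proposition \ref{prop:boundary}(ii) gives $\delta=0$. Thus $d=2$.
\end{proof}

\begin{definition}
Let $\gb$ be the intersection of the ideals $\Ann_TH^d_\partial(\bD_\Omega)^{-\varepsilon}_{U,\gp}$, over the height one primes $\gp$ not on a wall. Let $\sB$ be the subspace it defines.
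\end{definition}

\begin{corollary}\label{cor:ann}
We have $\Ann_TC=\gb\cap\bigcap_{\tau,m}\gc_{\tau,m}$. In particular, the pairing is perfect exactly on the complement of $\sC\cup\sB$. The subspace $\sB$ is empty if $d\geq3$, and it never contains a point with irreducible Galois representation.
\end{corollary}

\begin{proof}
The $A$-module $C$ is torsion, of projective dimension at most one. Its associated primes therefore have height one, and $C$ embeds in $\bigoplus_\gp C_\gp$. Likewise $P_{\tau,m}$ embeds in the sum of its localizations at the generic points of the wall. Now apply Theorem \ref{thm:disc}. For the last claim, Proposition \ref{prop:boundary}(iii) shows that the boundary complex is acyclic at such a point, hence near it.
\end{proof}

\section{The adjoint $L$-ideal}\label{s:ideal}

We now convert Corollary \ref{cor:ann} into a statement about $\Lad$. This step is commutative algebra.

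\subsection{$L$-ideals in generic rank one}

Recall Bella\"iche's definition \cite[\S9.1]{Bel}, \cite[\S7.1]{BBL}. For a $T$-module $M$, let $M_T\subseteq M\otimes_AT$ be the submodule on which the two actions of $T$ agree. The $L$-ideal $\gL$ is generated by the values on $M_T^+\times M_T^-$ of the $T$-linear extension of the pairing. Let $K$ be the fraction field of $A$ and put $Q=T\otimes_AK$. For a fractional ideal $M\subseteq Q$ put $M^*=\{q:\tr_{Q/K}(qM)\subseteq A\}$. The inverse different is $\omega=T^*$.

The sufficiency of the condition below is \cite[Proposition 7.2.2]{BBL}. We need its necessity as well.

\begin{proposition}\label{prop:algebra}
Let $A$ be a regular local $\Q$-algebra, and let $T$ be a reduced local finite torsion-free $A$-algebra. Let $M^\pm$ be $T$-modules, finite free over $A$, such that $M^\pm\otimes_AK\simeq Q$. Let $\alpha:M^-\to(M^+)^\vee$ be $T$-linear and injective, with cokernel $C$. Then $\gL$ is principal if and only if $(M^+)^\vee$ and $(M^-)^\vee$ are both cyclic over $T$. In that case $\gL\omega=\Ann_TC$.
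\end{proposition}

\begin{proof}
The $K$-algebra $Q$ is \'etale, so the pairing is $\tr_{Q/K}\circ\beta$ for a unique perfect $Q$-bilinear form $\beta$. Identify $M^\pm$ with fractional ideals in such a way that $\beta$ is multiplication. Then $(M^\pm)^\vee=(M^\pm)^*$ and $C=(M^+)^*/M^-$.

Since $M^\pm$ is free over $A$, we have $M^\pm\otimes_AT=\Hom_A((M^\pm)^*,T)$. Therefore
\[
M^\pm_T=\Hom_T((M^\pm)^*,T)=(T:(M^\pm)^*).
\]
Under this identification the extended pairing is again multiplication. To see this, extend $K$ so that $Q$ splits, with primitive idempotents $e_i$. Then $q\in Q$ corresponds to $\sum e_iq\otimes e_i$, and the pairing of $q$ with $q'$ is $\sum\tr(e_iqq')e_i=qq'$. Hence
\[
\gL=(T:(M^+)^*)\cdot(T:(M^-)^*).
\]

Suppose that $(M^\pm)^*=a_\pm^{-1}T$. Then $\gL=a_+a_-T$ and $M^-=(M^-)^{**}=a_-\omega$. So $C\simeq T/\gL\omega$, as required.

Conversely, suppose that $\gL$ is principal. Then both factors are invertible, hence principal, say $(T:(M^\pm)^*)=a_\pm T$. The ideal $\mathfrak j=a_\pm(M^\pm)^*$ of $T$ satisfies $(T:\mathfrak j)=T$. Let $\gp\subseteq A$ have height one, and let $y$ be a uniformizer of $A_\gp$. Every proper ideal of the artinian ring $T_\gp/y$ has non-zero annihilator. So, if $\mathfrak j_\gp\neq T_\gp$, there is an $a\in T_\gp\smallsetminus yT_\gp$ with $(a/y)\mathfrak j_\gp\subseteq T_\gp$. This is a contradiction. Thus $1\in\mathfrak j_\gp$ for all $\gp$. As $\mathfrak j$ is free over the normal ring $A$, we get $1\in\mathfrak j$. So $(M^\pm)^*$ is cyclic.
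\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Localize the data of \S\ref{ss:local} at $\lambda_x$, so that $T$ is local. The assertions on $\sB$ are in Corollary \ref{cor:ann}.

We have $\Zram\subseteq\Zad$ by \cite[\S7.1]{BBL}. If $x$ is unramified, then $T=A$ and $\gL$ is generated by the values of the pairing. Since $M^+\neq0$, this is the unit ideal when the pairing is perfect. So $\Zad=\Zram$ on the open complement of $\sC\cup\sB$, which proves Corollary \ref{cor:main}. If $x$ is unramified and primitive, then $M^\pm$ have rank one and $\gL=\Ann C$. This proves (i).

The space $(M^\pm)^\vee/\gm_x$ is dual to $(M^\pm/\gm_{\lambda_x})[\gm_x]$, which is the eigenspace in (ii). So (ii) follows from Nakayama's lemma, Proposition \ref{prop:algebra} and Corollary \ref{cor:ann}.

Suppose that $T$ is regular. The modules $M^\pm$ and $(M^\pm)^\vee$ are maximal Cohen--Macaulay, hence free of rank one. The algebra $T$ is a finite flat complete intersection over $A$, so $\omega=J^{-1}T$ \cite[\S10]{Kun}. Each of $\gb$ and $\gc_{\tau,m}$ is the unit ideal or unmixed of height one, hence principal. No two of them have a common prime factor, because they lie over different divisors of $\sW$. Their intersection is thus generated by $u_\partial\prod u_\tau$, and (iii) follows from (ii).
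\end{proof}

\section{Classical weights}\label{s:classical}

A classical weight $\lambda$ lies on $d$ walls. We describe how the theta divisors meet above it, and then prove Theorems \ref{thm:classical} and \ref{thm:examples}.

\subsection{The cube of companions}

Consider the following condition on a finite slope eigensystem $\psi$:
\begin{itemize}
\item[(M)] $\psi$ has an absolutely irreducible Galois representation, and $H^i_c(\bD_S)_\psi=0$ for all $S\subseteq\Sigma$ and $i\neq d$.
\end{itemize}
It holds at very decent critical points by definition \cite[Definition 6.4.2]{BBL}. It also holds if $p>2$ and the residual representation $\bar\rho$ satisfies one of the following.
\begin{enumerate}[label=(\alph*)]
\item The image of $\bar\rho$ is not solvable.
\item The representation $\bar\rho$ is absolutely irreducible, and there is an odd prime $\ell$, totally split in $F$ and prime to $p\gn_0$, such that the eigenvalues of $\bar\rho(\mathrm{Frob}_v)$ do not have ratio $\ell^{\pm1}$ for any $v\mid\ell$.
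\end{enumerate}
Indeed, Caraiani and Tamiozzo prove that the localized mod $p$ cohomology is then concentrated in degree $d$, at any level at $p$ \cite[\S1.1]{CT}. One passes to distributions of any weight by d\'evissage, as in \cite[Appendix B]{BH}.

Assume (M). Fix a sign, and let $H_S$ be that sign component of $H^d_c(\bD_S)_\psi$. The BGG spectral sequence \cite[\S6.4]{BBL} identifies
\begin{equation}\label{eq:bgg}
H_\emptyset\big/\textstyle\sum_\tau\Theta_\tau H_{\{\tau\}}
\end{equation}
with the corresponding component of the classical cohomology $H^d_c(\sV_\lambda)$.

\begin{proposition}\label{prop:cube}
Assume {\rm(M)}. All the theta maps between the $H_S$ are injective. Inside $H_\emptyset$, we have $H_S=\bigcap_{\tau\in S}H_{\{\tau\}}$.
\end{proposition}

\begin{proof}
For disjoint $S$ and $S'$, let $K(S,S')$ be the Koszul complex $H_{S\cup S'}\to\cdots\to H_S$. Call it acyclic if it is exact except at $H_S$.

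By (M), Proposition \ref{prop:boundary}(iii) and (F2), the spectral sequence \eqref{eq:ss} for the weight $\lambda^S$ is concentrated in row $d$. That row is exact, so $K(S,\Sigma\smallsetminus S)$ is acyclic. For $\sigma\notin S\cup S'$ there is an exact triangle
\[
K(S\cup\{\sigma\},S')\to K(S,S')\to K(S,S'\cup\{\sigma\})\to.
\]
By descending induction on $|S\cup S'|$, every $K(S,S')$ is acyclic. For $|S'|=1$ this is the injectivity. For $S'=\{\sigma,\tau\}$ it says that $H_{S\cup S'}=H_{S\cup\{\sigma\}}\cap H_{S\cup\{\tau\}}$, and the second claim follows by induction.
\end{proof}

\subsection{The order of vanishing}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
By \cite[Theorem 6.4.7]{BBL}, the local ring $T$ is regular and $M^-\simeq T$. By Corollary \ref{cor:ann}, $x\notin\sB$. Put $y_\tau=n_\tau-m_\tau$, and let $Z_0,\dots,Z_\delta$ be coordinates for the central character which vanish at $x$. We use the sign $-\varepsilon$.

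By (M) and (F1), the $\psi_x$-part of $H^d_c(\bD_\tau)$ over the wall is free over $A/y_\tau$, with fiber $H_{\{\tau\}}$. Its map to $M^-/y_\tau$ is injective on fibers by Proposition \ref{prop:cube}. So the cokernel of this map is free over $A/y_\tau$. It is also a quotient of the factorial ring $T$. Hence it equals $T/X_\tau$ for a divisor $X_\tau$ of $y_\tau$, and $P_{\tau,m_\tau}=X_\tau T/y_\tau T$. After rescaling $X_\tau$ by a unit, we have $y_\tau=u_\tau X_\tau$. Moreover $u_\tau$ is a unit if and only if $H_{\{\tau\}}=0$.

The quotient of $T$ by all the $X_\tau$ and $Z_j$ is the space \eqref{eq:bgg}. This is one-dimensional \cite[Corollary 6.4.6]{BBL}. So these $\dim T$ elements form a regular system of parameters. The formula for $\Lp$ is now Theorem \ref{thm:main}(iii).

At $x$ we have $dy_\tau=u_\tau(x)\,dX_\tau$. So $H_{\{\tau\}}\neq0$ if and only if $dy_\tau=0$, a condition independent of the sign. This gives the first two claims of (i). Every non-zero $H_{\{\tau\}}$ contains the unique eigenline of $H_\emptyset$, so the third follows from Proposition \ref{prop:cube}.

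Each entry in row $\tau$ of the Jacobian matrix has order at least $\ord_xu_\tau$, which gives (ii).

If $S_x=\{\tau\}$, we may use $y_\sigma$ in place of $X_\sigma$ for $\sigma\neq\tau$. Then, up to a unit,
\[
\Lp=u_\tau\cdot\bigl(1+X_\tau\,\partial/\partial X_\tau\bigr)u_\tau .
\]
The operator in parentheses multiplies each monomial by a positive integer. So it preserves orders of vanishing, both on $\sE$ and on the curve $y_\sigma=Z_j=0$ $(\sigma\neq\tau)$. On that curve $X_\tau$ is a uniformizer and $u_\tau X_\tau$ has order $e$. This proves (iii).
\end{proof}

\subsection{Two examples}

\begin{proof}[Proof of Theorem \ref{thm:examples}(i)]
The curve has complex multiplication by $\Q(i)$. The prime $v=(3)$ of $F$ splits in $F'=F(i)$ as $\gq\bar\gq$. The associated Hecke character $\chi$ of $F'$ has $\chi(\gq)=\chi(\bar\gq)=-3$. So the Hecke polynomial at $v$ is $(X+3)^2$. The weight $\lambda$ is trivial, and $\psi(U_v)=-3$. We take $\varpi_v=3$.

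The mod $3$ representation is absolutely irreducible over $\Q$, since $3$ is supersingular. It stays so over $F$, since it is unramified at $5$. The prime $19$ splits in $F$, the Frobenius eigenvalues there have ratio $-1$, and $19\equiv1\bmod3$. So (b) holds, and with it (M). In particular $x\in\sE$, and $x$ is primitive.

We construct two companions as limits of CM forms. The two embeddings $\sigma,\tau$ of $F'$ inducing $\gq$ differ on both $\sqrt5$ and $i$. We identify them with the elements of $\Sigma$, and label them so that $\chi$ has infinity type $\sigma+\bar\tau$. Let $\xi_0$ be a Hecke character of type $\bar\sigma+\bar\tau$, let $\xi_0^c$ be its conjugate over $F$, and choose $h\geq1$ so that $\xi=(\xi_0/\xi_0^c)^h$ is unramified everywhere.

For $k\geq1$, the automorphic induction of $\chi\xi^k$ is cuspidal, with conductor $\gn_0$, trivial central character, and $(n_\sigma,n_\tau)=(2hk-2,\,2hk)$. Refine it by its value at $\gq$. The normalized $U_v$-eigenvalue is
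\[
3^{2hk-1}\chi(\gq)\xi(\gq)^k=-\bigl(3^{2h}\xi(\gq)\bigr)^k,
\]
which is a unit. So this eigensystem is non-critical, and it occurs in slope zero in every sign.

Let $k=j!$ with $j\to\infty$. The weights tend to $\lambda^\sigma$, the eigenvalues away from $3$ tend to those of $x$, and the $U_v$-eigenvalue tends to $-1$. Let $\Omega$ be a small neighborhood of $\lambda^\sigma$. An element of $\T\otimes\sO(\Omega)$ killing a sign component of $H_c^*(\bD_\Omega)_{\leq0}$ vanishes at these eigensystems for large $j$, hence at their limit. So the limit occurs in weight $\lambda^\sigma$ in every sign. The twist defining $\bD_\sigma$ multiplies $U_v$ by $3$. Therefore $H_{\{\sigma\}}\neq0$. Using $\xi^{-1}$ and $\bar\gq$ instead gives $H_{\{\tau\}}\neq0$.

On the other hand $H_{\{\sigma,\tau\}}=0$, since $U_v$ has slopes at least $2$ on the cohomology of $\bD_{\{\sigma,\tau\}}$. By Proposition \ref{prop:cube}, $H_{\{\sigma\}}\oplus H_{\{\tau\}}$ embeds in $H_\emptyset$. The eigenspace at $x$ thus has dimension at least two. We conclude by parts (ii) and (iii) of Theorem \ref{thm:main}.
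\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(ii)]
The prime $11$ splits in $F$ as $vv'$, with corresponding embeddings $\tau,\sigma$. Take $\varpi_v=\varpi_{v'}=11$. The base change of the elliptic curve $X_0(11)$ defines a point $x_0$ of trivial weight and slope zero. Its residual image contains $\mathrm{SL}_2(\F_{11})$. As $x_0$ is non-critical, near $x_0$ the weight map is an isomorphism and the cohomology has rank one in each sign.

For $a=10\cdot11^j$ with $j$ large, let $x_a$ be the nearby point of weight $(\tau^{-a},\tau^a)$. This weight is $\lambda^\tau$ for the classical weight $\lambda=(\tau^{a-1},\tau^{1-a})$. Let $\psi$ be the eigensystem of $x_a$ with $U_v$ multiplied by $11^{2a-1}$. It satisfies (M) by (a). In each sign $H_{\{\tau\}}$ is a line, and $H_{\{\sigma\}}=0$ because $\psi(U_{v'})$ is a unit.

Suppose that $\psi$ is classical, with Galois representation $\rho$. Its $U_v$-slope is $2a-1$, whereas a Steinberg component would have slope $a-1$. So it is unramified at $v$, and its other refinement at $v$ is ordinary. At any ordinary point there is a line stable under the decomposition group $G_v$, whose Hodge--Tate weight is the $\tau$-exponent of $\lambda_2$ \cite{Hid}. (The cyclotomic character has weight $-1$.) Applying this to the other refinement and to $x_a$, we find stable lines in $\rho$ of weights $1-a$ and $a$. So $\rho(G_v)$ is abelian.

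For absolutely irreducible $\rho$, this is equivalent to $\tr\rho(gg'g'')=\tr\rho(g'gg'')$ for all $g,g'\in G_v$ and all $g''$ in the global Galois group. If it held for infinitely many $j$, it would hold at $x_0$. But the Tate module of a Tate curve has non-abelian image.

So for large $j$ the quotient \eqref{eq:bgg} vanishes, and $H_\emptyset=\Theta_\tau H_{\{\tau\}}$ is a line by Proposition \ref{prop:cube}. Thus $\psi$ defines a point of $\sE$ at which $M^\pm$ have rank one over $A$, so that $T=A$. The pairing vanishes there, since $\alpha\Theta_\tau=0$.
\end{proof}

\subsection{Final remarks}

\begin{remark}
Theorem \ref{thm:classical} explains why $\Zad$ and $\Zram$ have the same very decent points. At such a point the equation $n_\tau-m_\tau$ of a wall always has the factor $X_\tau$, which vanishes at $x$. If $u_\tau$ also vanishes, the weight map must ramify. At the non-classical points of Theorem \ref{thm:examples}(ii), the factor $X_\tau$ is absent.
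\end{remark}

\begin{remark}
The point in Theorem \ref{thm:examples}(i) has equal Hecke roots at $p$. So the distinctness of the roots cannot be dropped from the principality statement of \cite{BBL}. For related behavior at irregular weight one points of the eigencurve, see \cite{BMP}.
\end{remark}

\begin{remark}
We leave two matters open. On old components, Corollary \ref{cor:ann} gives the exact degeneracy locus of the pairing, but for the $L$-ideal we prove only that $\Zram\subseteq\Zad\subseteq\Zram\cup\sC\cup\sB$. For $d=2$, the subspace $\sB$ lies over $n_\sigma+1=\pm(n_\tau+1)$, and we have not determined when it is non-empty.
\end{remark}

\begin{thebibliography}{BMP}

\bibitem[BBL]{BBL} B.~Balasubramanyam, J.~Bergdall and M.~Longo, \emph{A $p$-adic adjoint $L$-function and the ramification locus of the Hilbert modular eigenvariety}, Tunisian J. Math. \textbf{7} (2025), 515--588; arXiv:2011.05237.

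\bibitem[Bel]{Bel} J.~Bella\"iche, \emph{The Eigenbook}, Pathways in Mathematics, Birkh\"auser, 2021.

\bibitem[Ber]{Ber} J.~Bergdall, \emph{Ordinary modular forms and companion points on the eigencurve}, J. Number Theory \textbf{134} (2014), 226--239.

\bibitem[BH]{BH} J.~Bergdall and D.~Hansen, \emph{On $p$-adic $L$-functions for Hilbert modular forms}, Mem. Amer. Math. Soc. \textbf{298} (2024); arXiv:1710.05324.

\bibitem[BMP]{BMP} A.~Betina, A.~Maksoud and A.~Pozzi, \emph{The eigencurve at crystalline points with scalar Frobenius and Gross--Stark regulators}, arXiv:2502.00876.

\bibitem[BHS]{BHS} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES \textbf{130} (2019), 299--412.

\bibitem[CT]{CT} A.~Caraiani and M.~Tamiozzo, \emph{On the \'etale cohomology of Hilbert modular varieties with torsion coefficients}, Compos. Math. \textbf{159} (2023), 2279--2325.

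\bibitem[CO]{CO} W.~Casselman and M.~S.~Osborne, \emph{The $\mathfrak n$-cohomology of representations with an infinitesimal character}, Compos. Math. \textbf{31} (1975), 219--227.

\bibitem[Han]{Han} D.~Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. \textbf{730} (2017), 1--64.

\bibitem[Har]{Har} G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\mathrm{GL}_2$}, Invent. Math. \textbf{89} (1987), 37--118.

\bibitem[Hid]{Hid} H.~Hida, \emph{Nearly ordinary Hecke algebras and Galois representations of several variables}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 115--134.

\bibitem[Hsu]{Hsu} C.-Y.~Hsu, \emph{Ramification of Hilbert eigenvarieties at classical points}, arXiv:1905.05687.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

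\bibitem[Kim]{Kim} W.~Kim, \emph{Ramification points on the eigencurve and the two variable symmetric square $p$-adic $L$-function}, Ph.D. thesis, University of California, Berkeley, 2006.

\bibitem[Kun]{Kun} E.~Kunz, \emph{K\"ahler differentials}, Vieweg, 1986.

\bibitem[LW]{LW} P.-H.~Lee and J.-F.~Wu, \emph{On $p$-adic adjoint $L$-functions for Bianchi cuspforms: the $p$-split case}, arXiv:2306.15441.

\bibitem[Urb]{Urb} E.~Urban, \emph{Eigenvarieties for reductive groups}, Ann. of Math. \textbf{174} (2011), 1685--1784.

\bibitem[Wu]{Wu} J.-F.~Wu, \emph{A pairing on the cuspidal eigenvariety for $\mathrm{GSp}_{2g}$ and the ramification locus}, arXiv:2005.04776.

\end{thebibliography}

\end{document}
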